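# A short proof of the uniform convergence rates for local-linear smoothing and principal component analysis in functional/longitudinal data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Hsing (2010) obtained almost sure uniform rates for local-linear estimators of the mean and covariance functions, with no restriction on the number of observations per curve. We give a short proof under slightly weaker conditions. It rests on the elementary inequality $e^{x-|x|^\lambda}\le 1+x+x^2$, where $\lambda$ is the order of the available moment. No truncation, Bernstein inequality or auxiliary empirical process is needed, and a single grid suffices even for discontinuous kernels. One argument covers the mean and the covariance, at interior and boundary points alike. The rates for the error variance and the principal components follow from the same lemmas.

*Key words and phrases.* Almost sure convergence, exponential inequality, functional data, local-linear smoother, principal components.

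## 1. Introduction

Most analyses of functional or longitudinal data begin by estimating a mean function and a covariance surface from noisy, discretely sampled curves. A standard method pools the curves and applies a local-linear smoother; see Yao, Müller and Wang (2005) and Hall, Müller and Wang (2006). Li and Hsing (2010), henceforth LH, proved strong uniform rates for such estimators under sparse, dense and mixed sampling. They then deduced rates for the error variance and for functional principal component analysis (FPCA).

The proof in LH adapts that of Härdle, Janssen and Serfling (1988). Integration by parts reduces kernel sums to increments of a weighted empirical process. The increments are anchored on a coarse grid, the responses are truncated, each cell is subdivided, and Bernstein's inequality is applied. These steps are carried out in one dimension and again in two. The explicit least-squares formulas are then expanded term by term.

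Several variants have appeared since. Zhang and Wang (2016) allow general weights and keep the truncation, but simplify the discretization by assuming a Lipschitz kernel. Petersen (2024), who works with sub-exponential tails, makes the same assumption and notes that removing it makes the arguments more cumbersome. Lipschitz kernels are also used by Zhou, Wei and Yao (2025), who add a second truncation to weaken the moment conditions, and by Im and Jeon (2026), who obtain rates in probability on manifolds. Mohammadi and Panaretos (2021) use special kernels that change with the sample size.

Our aim is a proof that is simpler than the truncation argument and retains the generality of LH: kernels of bounded variation, finitely many moments, arbitrary sampling frequencies and almost sure convergence. The main observation is that, although $e^{\theta\xi}$ need not be integrable,
$$
\mathbb E\exp(\theta\xi-|\theta\xi|^\lambda)\le\exp(\theta\,\mathbb E\xi+\theta^2\,\mathbb E\xi^2).
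$$
When $\xi$ is the contribution of one curve to a kernel sum, the penalty $|\theta\xi|^\lambda$ has a bound that is the same at every location. One application of the strong law therefore controls all the penalties. Requiring them to be no larger than the main term gives precisely the bandwidth threshold of LH.

Exponential bounds with an empirical penalty are familiar from the theory of self-normalized sums [de la Peña, Klass and Lai (2004), Bercu and Touati (2008), Delyon (2009), Fan, Grama and Liu (2015)]. Dominating an exponential by a quadratic is also the device of Catoni (2012). Our contribution is to use such a bound, with the power matched to the moment condition, in place of the machinery above. Other borrowed ideas are identified in the discussions below.

Section 2 writes the estimators in a common form, Section 3 states the results, and Section 4 proves them. The proof of the uniform rates for the mean and covariance is complete in Section 4.1.

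## 2. Model and methodology

Let $X$ be a measurable process on $I=[a,b]$ with mean $\mu$ and covariance $R$. For $i,j\ge1$, put
$$
Y_{ij}=X_i(T_{ij})+U_{ij}.
$$
The $X_i$ are copies of $X$, the $T_{ij}$ have density $f$ on $I$, and the $U_{ij}$ have a common distribution with mean $0$ and variance $\sigma^2$. All of these are mutually independent. At stage $n$ the data are $(T_{ij},Y_{ij})$ for $i\le n$ and $j\le m_i$, where the nonrandom integers $m_i=m_{in}\ge2$ may vary arbitrarily with $n$. Write
$$
C(s,t)=R(s,t)+\mu(s)\mu(t),\qquad V(t)=C(t,t)+\sigma^2.
$$

Fix $d\in\{1,2\}$. For curve $i$, let $J$ run over the ordered $d$-tuples of distinct indices in $\{1,\dots,m_i\}$, and let $T_{iJ}\in I^d$ be the corresponding tuple of times. Denote the average over these tuples by $\operatorname{av}_J$, and set
$$
\mathbb P_n[z_{iJ}]=\frac1n\sum_{i=1}^n\operatorname{av}_J z_{iJ}.
$$
For a kernel $K$ and $u\in\mathbb R^d$, let $\mathbf K(u)=\prod_{l\le d}K(u_l)$ and $p(u)=(1,u_1,\dots,u_d)^\top$. The local-linear smoother $\widehat g(t)$ of responses $Z_{iJ}$, at $t\in I^d$ with bandwidth $h$, is the first coordinate of the vector $z\in\mathbb R^{d+1}$ minimizing
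$$
\mathbb P_n\big[\mathbf K(u_{iJ})\{Z_{iJ}-z^\top p(u_{iJ})\}^2\big],\qquad u_{iJ}=(T_{iJ}-t)/h. \tag{2.1}
$$
Lemma 3 will show that, almost surely, the minimizer is unique for all $t$ once $n$ is large.

The three smoothers of LH are the following instances of (2.1).

| Estimator | $d$ | Responses | Target | Bandwidth |
|---|---|---|---|---|
| $\widehat\mu$ | 1 | $Y_{ij}$ | $\mu$ | $h_\mu$ |
| $\widehat C$ | 2 | $Y_{ij}Y_{ik}$ | $C$ | $h_R$ |
| $\widehat V$ | 1 | $Y_{ij}^2$ | $V$ | $h_V$ |

From these one forms
$$
\widehat R(s,t)=\widehat C(s,t)-\widehat\mu(s)\widehat\mu(t),\qquad
\widehat\sigma^2=\frac1{b-a}\int_I\{\widehat V(t)-\widehat C(t,t)\}\,dt.
$$

## 3. Asymptotic theory

Let $\rho_n=(\log n)/n$ and $\gamma_{nr}=(n^{-1}\sum_{i\le n}m_i^{-r})^{-1}$, so that $\gamma_{n0}=1$. Define
$$
\beta_{nd}(h)=\sum_{r=0}^d\frac{h^{2d-r}}{\gamma_{nr}},\qquad
\delta_{nd}(h)=h^{-d}\{\beta_{nd}(h)\rho_n\}^{1/2}.
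$$
These are the rates of LH, since
$$
\delta_{n1}^2(h)=\Big(1+\frac1{h\gamma_{n1}}\Big)\rho_n,\qquad
\delta_{n2}^2(h)=\Big(1+\frac1{h\gamma_{n1}}+\frac1{h^2\gamma_{n2}}\Big)\rho_n.
$$
We write $\|\cdot\|_\infty$ for the supremum norm, $\|\cdot\|$ for the $L^2$ norm, and $a_n\lesssim b_n$ for $a_n=O(b_n)$. All bandwidths tend to zero. The conditions are as follows.

- **(C1)** $0<m_T\le f\le M_T<\infty$ on $I$.
- **(C2)** $K$ is a symmetric probability density of bounded variation that vanishes outside $[-1,1]$.
- **(C3)** $\mu$ has a bounded second derivative on $I$.
- **(C4)** $R$ has bounded second-order partial derivatives on $I^2$.
- **(C5)** For some $\lambda_\mu>2$, $\mathbb E\|X\|_\infty^{\lambda_\mu}+\mathbb E|U_{11}|^{\lambda_\mu}<\infty$ and $\rho_n^{1-2/\lambda_\mu}\lesssim\beta_{n1}(h_\mu)$.
- **(C6)** For some $\lambda_R>2$, $\mathbb E\|X\|_\infty^{2\lambda_R}+\mathbb E|U_{11}|^{2\lambda_R}<\infty$ and $\rho_n^{1-2/\lambda_R}\lesssim\beta_{n2}(h_R)$.
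- **(C7)** For some $\lambda_V>2$, $\mathbb E\|X\|_\infty^{2\lambda_V}+\mathbb E|U_{11}|^{2\lambda_V}<\infty$ and $\rho_n^{1-2/\lambda_V}\lesssim\beta_{n1}(h_V)$.

Each is implied by the condition with the same label in LH. That paper also requires $f$ to have a bounded derivative, and has $o(\cdot)$ in place of $O(\cdot)$ in (C5)–(C7).

### 3.1. Convergence rates in mean estimation

**Theorem 3.1** (LH, Theorem 3.1). *Under (C1)–(C3) and (C5),*
$$
\|\widehat\mu-\mu\|_\infty=O\big(h_\mu^2+\delta_{n1}(h_\mu)\big)\quad\text{a.s.}
$$

**Discussion.**

1. For bounded $m_i$, the stochastic term has order $(\rho_n/h_\mu)^{1/2}$. When $h_\mu\gamma_{n1}$ stays away from zero, it has order $\rho_n^{1/2}$.
2. To pass from a grid to the whole interval, we bound the oscillation of the kernel by a second kernel with a small integral. The discretization error is then a sum of the same kind as the main term, and Lemma 1 handles both at once. This is the usual bracketing idea [van der Vaart (1998), Chapter 19].
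3. We never compute the limit of the design matrix. A lower bound on its smallest eigenvalue is enough, as in Tsybakov (2009), Section 1.6. This is why $f$ need not be smooth and boundary points need no separate treatment.

### 3.2. Convergence rates in covariance estimation

**Theorem 3.2** (LH, Theorem 3.3). *Under (C1)–(C6),*
$$
\|\widehat R-R\|_\infty=O\big(h_\mu^2+\delta_{n1}(h_\mu)+h_R^2+\delta_{n2}(h_R)\big)\quad\text{a.s.}
$$

**Theorem 3.3** (LH, Theorem 3.4). *Under (C1)–(C4), (C6) and (C7),*
$$
\widehat\sigma^2-\sigma^2=O\big(h_R^2+\delta_{n1}(h_R)+\delta_{n2}^2(h_R)+h_V^2+\delta_{n1}^2(h_V)\big)\quad\text{a.s.}
$$

**Discussion.**

1. As in LH, the three terms of $\beta_{n2}$ come from pairs of tuples sharing zero, one or two indices. The lower bound on $h_R$ in (C6) is restrictive for dense designs. Zhou, Wei and Yao (2025) address that regime, which we do not pursue.
2. LH omit (C3) from the statement of their Theorem 3.4, although their proof expands $C$ to second order. Some smoothness of $\mu$ is in fact necessary. Take $I=[0,1]$, $f\equiv1$, $X\equiv\mathbf 1_{[0,1/2]}$, $U_{ij}\equiv0$, $m_i=n$ and $h_R=h_V=h=n^{-1/5}$. The other conditions hold with $\lambda_R=\lambda_V=20$. For $|t-1/2|>h$ we have $\widehat V(t)=\widehat C(t,t)$. For the remaining $t$, Lemma 2 gives $\widehat V(t)=G(t)+o(1)$ and $\widehat C(t,t)=G(t)^2+o(1)$ uniformly, where $G(t)=\int_{-1}^{(1/2-t)/h}K$. Hence $\widehat\sigma^2-\sigma^2$ has exact order $h$, whereas the stated bound is $O(h^2)$.

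### 3.3. Convergence rates in FPCA

We identify a kernel on $I^2$ with its integral operator on $L^2(I)$. Let $\omega_j$ and $\widehat\omega_j$ be the $j$th largest positive eigenvalues of $R$ and $\widehat R$, counted with multiplicity and set to zero if there are fewer than $j$. Fix $j_0$ with
$$
\omega_1>\dots>\omega_{j_0}>\omega_{j_0+1}\ge0.
$$
For $j\le j_0$, choose unit eigenfunctions $\psi_j$ and $\widehat\psi_j$ that satisfy their eigenequations at every point and have $\langle\widehat\psi_j,\psi_j\rangle\ge0$. Put
$$
r_n=h_\mu^2+\delta_{n1}(h_\mu)+h_R^2+\delta_{n1}(h_R)+\delta_{n2}^2(h_R).
$$

**Theorem 3.4** (LH, Theorem 3.6). *Under (C1)–(C6), the following hold almost surely for $j\le j_0$:*

(a) $\widehat\omega_j-\omega_j=O\big(\rho_n^{1/2}+h_\mu^2+h_R^2+\delta_{n1}^2(h_\mu)+\delta_{n2}^2(h_R)\big)$;

(b) $\|\widehat\psi_j-\psi_j\|=O(r_n)$;

(c) $\|\widehat\psi_j-\psi_j\|_\infty=O(r_n)$.

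**Discussion.**

1. LH assume that the nonzero eigenvalues are distinct. Positivity of $\omega_{j_0}$ is implicit there, since otherwise $\psi_{j_0}$ is not determined.
2. Following Hall, Müller and Wang (2006) and LH, we reduce the problem to integrals of $\widehat R-R$ against $\psi_j$. The use of the eigenequation in (c) is also taken from LH. In place of perturbation expansions, we use the residual argument of Davis and Kahan (1970), which is short enough to include.

## 4. Proofs

Throughout, $M$ is a finite nonrandom constant that may change from line to line. It does not depend on $n$, $i$ or the location $t$.

### 4.1. Proofs of Theorems 3.1 and 3.2

**Lemma 1.** *Let $W_1,W_2,\dots\ge0$ be i.i.d. with $\mathbb EW_1^\lambda<\infty$ for some $\lambda>2$, and suppose $\rho_n^{1-2/\lambda}\lesssim\beta_n$. Let $\Xi_n$ be a family of $O(n^c)$ random vectors $(\xi_1,\dots,\xi_n)$, for a fixed $c\ge0$. Suppose that each vector has independent coordinates and satisfies*
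$$
|\xi_i|\le MW_i,\qquad \frac1n\sum_{i=1}^n\mathbb E\xi_i^2\le M\beta_n.
$$
*Then*
$$
\max_{\Xi_n}\Big|\frac1n\sum_{i=1}^n(\xi_i-\mathbb E\xi_i)\Big|=O\big((\beta_n\rho_n)^{1/2}\big)\quad\text{a.s.}
$$

**Proof.** For every real $x$,
$$
e^{x-|x|^\lambda}\le1+x+x^2.
$$
Indeed, $e^x\le1+x+x^2$ for $x\le1$, and the left side is at most $1$ for $x>1$. Put $x=\pm\theta\xi_i$ with $\theta=(\rho_n/\beta_n)^{1/2}$. Independence and $1+y\le e^y$ give
$$
\mathbb E\exp\sum_{i=1}^n\big\{\pm\theta(\xi_i-\mathbb E\xi_i)-\theta^2\mathbb E\xi_i^2-|\theta\xi_i|^\lambda\big\}\le1.
$$
By Markov's inequality, the sum exceeds $(c+2)\log n$ with probability at most $n^{-c-2}$. A union bound and the Borel–Cantelli lemma show that, almost surely for all large $n$,
$$
\max_{\Xi_n}\Big|\frac1n\sum_{i=1}^n(\xi_i-\mathbb E\xi_i)\Big|
\le\frac{(c+2)\rho_n}{\theta}+M\theta\beta_n+M\theta^{\lambda-1}\,\frac1n\sum_{i=1}^nW_i^\lambda.
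$$
The first two terms are multiples of $(\beta_n\rho_n)^{1/2}$. In the third, the average is bounded by the strong law, and
$$
\theta^{\lambda-1}=(\beta_n\rho_n)^{1/2}\big(\rho_n^{1-2/\lambda}/\beta_n\big)^{\lambda/2}\lesssim(\beta_n\rho_n)^{1/2}.\qquad\square
$$

Let $\mathcal T$ be the $\sigma$-field generated by all the $T_{ij}$. Consider responses $Z_{iJ}$, possibly depending on $n$, that are functions of the variables belonging to curve $i$. Call them *$\lambda$-admissible* if
$$
\operatorname{av}_J|Z_{iJ}|\le W_i,\qquad \mathbb E(Z_{iJ}^2\mid\mathcal T)\le M, \tag{4.1}
$$
for one sequence $(W_i)$ as in Lemma 1, not depending on $n$.

Suppose that (4.1) holds and that $\phi$ is a nonrandom function with $|\phi|\le M\mathbf 1_B$. By the conditional Cauchy–Schwarz inequality, the independent variables $\xi_i=\operatorname{av}_JZ_{iJ}\phi(T_{iJ})$ satisfy
$$
|\xi_i|\le MW_i,\qquad
\mathbb E\xi_i^2\le M\operatorname{av}_J\operatorname{av}_{J'}\Pr(T_{iJ}\in B,\ T_{iJ'}\in B). \tag{4.2}
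$$
The fraction of pairs $(J,J')$ sharing exactly $r$ indices is at most $4m_i^{-r}$. For $d=r=1$ it equals $1/m_i$. For $d=2$ it equals $4(m_i-2)/\{m_i(m_i-1)\}$ when $r=1$, and $2/\{m_i(m_i-1)\}$ when $r=2$.

**Lemma 2.** *Assume (C1). Let the $Z_{iJ}$ be $\lambda$-admissible, let $h\to0$, and suppose $\rho_n^{1-2/\lambda}\lesssim\beta_{nd}(h)$. Let $k(u)=\prod_{l\le d}k_l(u_l)$, where each $k_l$ has bounded variation and vanishes outside $[-1,1]$. Then $D(t)=h^{-d}\,\mathbb P_n[Z_{iJ}\,k((T_{iJ}-t)/h)]$ satisfies*
$$
\sup_{t\in I^d}|D(t)-\mathbb ED(t)|=O(\delta_{nd}(h))\quad\text{a.s.}
$$

**Proof.** Let $F(x)$ be the sum of the total variations of the $k_l$ on $(-\infty,x]$. For $|v|_\infty\le1/n$,
$$
|k(u+v)-k(u)|\le k^*(u):=M\,\mathbf 1\{|u|_\infty\le2\}\sum_{l\le d}\{F(u_l+1/n)-F(u_l-1/n)\}.
$$
Since $F$ is bounded and nondecreasing,
$$
\int\{F(x+1/n)-F(x-1/n)\}\,dx=2F(\infty)/n.
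$$
Thus $k^*\le M$ and $\int k^*\le M/n$. Define $D^*$ like $D$, with $|Z_{iJ}|$ and $k^*$ in place of $Z_{iJ}$ and $k$. Then $\mathbb ED^*\le M/n$, and $|D(t)-D(t')|\le D^*(t')$ whenever $|t-t'|_\infty\le h/n$. Hence, for a grid $\mathcal G\subset I^d$ of mesh $h/n$,
$$
\sup_{I^d}|D-\mathbb ED|\le\max_{\mathcal G}|D-\mathbb ED|+\max_{\mathcal G}|D^*-\mathbb ED^*|+M/n. \tag{4.3}
$$
The grid has $O(n^{d+1})$ points, because $1/n\lesssim\beta_{nd}(h)\lesssim h^d$.

At each grid point, $h^dD$ and $h^dD^*$ are averages of variables $\xi_i$ as in (4.2), with $B$ a cube of side $4h$. If $J$ and $J'$ share $r$ indices, the event in (4.2) confines $2d-r$ independent times to intervals of length $4h$. Therefore
$$
\frac1n\sum_{i=1}^n\mathbb E\xi_i^2\le\frac Mn\sum_{i=1}^n\sum_{r=0}^d\frac{h^{2d-r}}{m_i^r}=M\beta_{nd}(h).
$$
By Lemma 1, both maxima in (4.3) are $O(\delta_{nd}(h))$ a.s. Also $1/n\lesssim\delta_{nd}(h)$. $\square$

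For the next lemma, let $e_1=(1,0,\dots,0)^\top$ and, with $u_{iJ}$ as in (2.1), define
$$
S(t)=h^{-d}\,\mathbb P_n\big[\mathbf K(u_{iJ})p(u_{iJ})p(u_{iJ})^\top\big],\qquad \bar S(t)=\mathbb ES(t).
$$

**Lemma 3.** *Assume (C1) and (C2), and let $Z_{iJ}$ and $h$ be as in Lemma 2. Suppose $\mathbb E(Z_{iJ}\mid\mathcal T)=g(T_{iJ})$ for a fixed function $g$ with Lipschitz gradient on $I^d$. Put*
$$
\varepsilon_{iJ}=Z_{iJ}-g(T_{iJ}),\qquad N(t)=h^{-d}\,\mathbb P_n[\mathbf K(u_{iJ})p(u_{iJ})\varepsilon_{iJ}].
$$
*Then, almost surely and uniformly on $I^d$, we have $\bar S^{-1}=O(1)$, $N=O(\delta_{nd}(h))$ and*
$$
\widehat g-g=e_1^\top\bar S^{-1}N+O\big(h^2+\delta_{nd}^2(h)\big). \tag{4.4}
$$
*In particular, $\|\widehat g-g\|_\infty=O(h^2+\delta_{nd}(h))$ a.s., and this bound tends to zero.*

**Proof.** Write $\delta=\delta_{nd}(h)$. Since $\rho_n^{1-2/\lambda}\lesssim\beta_{nd}(h)\lesssim h^d$, we have $\delta^2\lesssim\rho_n/h^d\lesssim\rho_n^{2/\lambda}\to0$.

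With $f=0$ outside $I$,
$$
z^\top\bar S(t)z=\int\{z^\top p(u)\}^2\,\mathbf K(u)\prod_{l\le d}f(t_l+hu_l)\,du,
$$
so $\bar S$ is bounded. Let $h\le(b-a)/2$. For every $t\in I^d$, one of the $2^d$ cubes $Q$ with factors $[-1,0]$ or $[0,1]$ satisfies $t+hQ\subset I^d$. The integral is then at least $m_T^d\int_Q(z^\top p)^2\mathbf K$. Each of these finitely many quadratic forms is positive definite, because $\int_Q\mathbf K=2^{-d}$ and a nonzero affine function vanishes only on a null set. Hence $\bar S^{-1}=O(1)$ uniformly.

Apply Lemma 2 entrywise, with the admissible responses $1$ and $\varepsilon_{iJ}$. This gives $S=\bar S+O(\delta)$ and, as $\mathbb EN=0$, also $N=O(\delta)$. So $S$ is eventually invertible on all of $I^d$, with $S^{-1}=\bar S^{-1}+O(\delta)$.

Wherever $\mathbf K(u_{iJ})\ne0$, Taylor's formula gives
$$
Z_{iJ}=g(t)+h\nabla g(t)^\top u_{iJ}+\varepsilon_{iJ}+O(h^2).
$$
Least squares reproduces the affine part exactly. Since $\mathbf K\ge0$, the normal equations for (2.1) yield
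$$
\widehat g-g=e_1^\top S^{-1}\{N+O(h^2\,e_1^\top Se_1)\},
$$
and (4.4) follows. $\square$

**Proof of Theorems 3.1 and 3.2.** We check that Lemma 3 applies to each smoother in Section 2. Take $q=1$ for $\widehat\mu$ and $q=2$ for $\widehat C$ and $\widehat V$. Let $\lambda$ be the exponent in (C5), (C6) or (C7), respectively, and put
$$
W_i=2\|X_i\|_\infty^q+2\sup_{m\ge1}\frac1m\sum_{j=1}^m|U_{ij}|^q.
$$
These variables are i.i.d. and do not depend on $n$. They dominate $\operatorname{av}_J|Z_{iJ}|$; for $\widehat C$, use $2|Y_{ij}Y_{ik}|\le Y_{ij}^2+Y_{ik}^2$.

Sample means of integrable i.i.d. variables $\eta_j\ge0$ form a reversed martingale, so Doob's inequality [Durrett (2019), Sections 4.4 and 4.7] gives
$$
\mathbb E\sup_{m\ge1}\Big(\frac1m\sum_{j\le m}\eta_j\Big)^\lambda\le\Big(\frac\lambda{\lambda-1}\Big)^\lambda\mathbb E\eta_1^\lambda.
$$
Thus $\mathbb EW_1^\lambda<\infty$. Moreover, $\mathbb E(Z_{iJ}^2\mid\mathcal T)\le\mathbb E(\|X_1\|_\infty+|U_{11}|)^{2q}<\infty$, so (4.1) holds.

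The conditional means of the responses are $\mu(T_{ij})$, $C(T_{ij},T_{ik})$ and $V(T_{ij})$. By (C3), $\mu$ has a Lipschitz derivative, and by (C3) and (C4), $C$ and $V$ have Lipschitz gradients. Lemma 3 therefore applies in all three cases. In particular, almost surely,
$$
\|\widehat\mu-\mu\|_\infty=O\big(h_\mu^2+\delta_{n1}(h_\mu)\big),\qquad
\|\widehat C-C\|_\infty=O\big(h_R^2+\delta_{n2}(h_R)\big).
$$
The first bound is Theorem 3.1. Theorem 3.2 follows from
$$
\|\widehat R-R\|_\infty\le\|\widehat C-C\|_\infty+(\|\widehat\mu\|_\infty+\|\mu\|_\infty)\|\widehat\mu-\mu\|_\infty.\qquad\square
$$

### 4.2. Proof of Theorem 3.3

The two remaining theorems use the fact that integration reduces the stochastic term in (4.4).

**Lemma 4.** *In the setting of Lemma 3, let $\tau_n=h^2+\delta_{nd}^2(h)$, and let $w$ be a fixed bounded measurable function on the domain of integration. Then, almost surely:*

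(a) $\int_{I^d}w\,(\widehat g-g)=O(\rho_n^{1/2}+\tau_n)$;

(b) *for $d=2$,* $\int_I(\widehat g-g)(t,t)\,dt=O(\delta_{n1}(h)+\tau_n)$;

(c) *for $d=2$,* $\sup_{t\in I}\big|\int_Iw(s)(\widehat g-g)(s,t)\,ds\big|=O(\delta_{n1}(h)+\tau_n)$.

**Proof.** By (4.4), we may replace $(\widehat g-g)(t)$ by $\mathbb P_n[\varepsilon_{iJ}\ell_t(T_{iJ})]$, where
$$
\ell_t(x)=h^{-d}\,\mathbf K(u)\,e_1^\top\bar S(t)^{-1}p(u),\qquad u=(x-t)/h.
$$
This is the nonrandom equivalent kernel [cf. Fan and Gijbels (1996)], and
$$
|\ell_t(x)|\le Mh^{-d}\,\mathbf 1\{|x-t|_\infty\le h\}. \tag{4.5}
$$
Note also that $\beta_{n2}(h)\le2\beta_{n1}(h)$ for $h\le1$. Hence $\rho_n^{1-2/\lambda}\lesssim\beta_{n1}(h)$ in parts (b) and (c).

(a) The integral becomes $\mathbb P_n[\varepsilon_{iJ}\phi(T_{iJ})]$ with $\phi=\int w(t)\ell_t\,dt$. By (4.5), $|\phi|\le M$. Apply (4.2) and Lemma 1 with $\beta_n=1$.

(b) The integral becomes $h^{-1}\mathbb P_n[\varepsilon_{iJ}\phi(T_{iJ})]$ with $\phi=h\int\ell_{(t,t)}\,dt$. By (4.5), $|\phi|\le M\mathbf 1_B$ for $B=\{(x,y):|x-y|\le2h\}$. The probability in (4.2) is $O(h^2)$ when $J$ and $J'$ are disjoint, and $O(h)$ otherwise. So $\mathbb E\xi_i^2\le M(h^2+h/m_i)$, and Lemma 1 applies with $\beta_n=\beta_{n1}(h)$.

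(c) For scalar $t$, let $\ell_t$ be the equivalent kernel for $d=1$ with the same $h$, and put
$$
A_t(y)=\frac{K((y-t)/h)}{\mathbb EK((T_{11}-t)/h)}.
$$
The denominator is at least $m_Th/2$. Thus $\ell_t(y)$ and $A_t(y)$ are both linear combinations of $h^{-1}K(v)$ and $h^{-1}vK(v)$, where $v=(y-t)/h$, with coefficients bounded uniformly in $t$ and $n$. We claim that
$$
\ell_{(s,t)}(x,y)=\{\ell_s(x)-A_s(x)\}A_t(y)+A_s(x)\ell_t(y). \tag{4.6}
$$
Put $u=(x-s)/h$. Since $\bar S$ is invertible, the left side is the only function of the form $K(u)K(v)\,z^\top p(u,v)$ whose integrals against $1,u,v$, with respect to $f(x)f(y)\,dx\,dy$, are $1,0,0$. The right side has this form. It also has these integrals, because $\int\ell_sf=\int A_sf=1$ and $\int u\,\ell_sf=0$, and likewise at $t$. This proves (4.6).

Integrating (4.6) against $w(s)$ gives $w_1(x)A_t(y)+w_2(x)\ell_t(y)$, where $w_1$ and $w_2$ are nonrandom, do not depend on $t$, and are bounded by $M$. For $r=1,2$, the responses
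$$
Z^{(r)}_{ik}=\frac1{m_i-1}\sum_{j\ne k}\varepsilon_{i(j,k)}\,w_r(T_{ij})
$$
are $\lambda$-admissible with $d=1$ and have conditional mean zero. The integral in (c) has therefore become a combination, with bounded coefficients, of four centered one-dimensional kernel sums. By Lemma 2, each is $O(\delta_{n1}(h))$ uniformly in $t$. $\square$

**Proof of Theorem 3.3.** We have
$$
(b-a)(\widehat\sigma^2-\sigma^2)=\int_I(\widehat V-V)(t)\,dt-\int_I(\widehat C-C)(t,t)\,dt.
$$
Apply Lemma 4(a) to the first integral and Lemma 4(b) to the second, and use $\rho_n^{1/2}\le\delta_{n1}(h_R)$. $\square$

### 4.3. Proof of Theorem 3.4

Fix $j\le j_0$, drop it from the notation, and let $\Delta=\widehat R-R$. All bounds below hold almost surely. The function $\psi=R\psi/\omega$ is bounded. Lemma 4(c) for $\widehat C$, together with Theorem 3.1, gives
$$
\|\Delta\psi\|_\infty=O(r_n). \tag{4.7}
$$
Lemma 4(a), applied to $\widehat C$ and to $\widehat\mu$, gives
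$$
\begin{aligned}
\langle\Delta\psi,\psi\rangle
&=\langle(\widehat C-C)\psi,\psi\rangle-\langle\widehat\mu-\mu,\psi\rangle\langle\widehat\mu+\mu,\psi\rangle\\
&=O\big(\rho_n^{1/2}+h_\mu^2+h_R^2+\delta_{n1}^2(h_\mu)+\delta_{n2}^2(h_R)\big).
\end{aligned}\tag{4.8}
$$

For large $n$, the kernel $\widehat R$ is bounded and symmetric, so its operator is compact and self-adjoint. Weyl's inequality [Birman and Solomjak (1987), Section 9.2] states that $\sup_k|\widehat\omega_k-\omega_k|$ is at most the operator norm of $\Delta$. That norm tends to zero by Theorem 3.2. Put $2\eta=\min_{k\ne j}|\omega_k-\omega_j|$, so that $0<2\eta\le\omega$. Eventually $\widehat\omega>0$, and the spectrum of $\widehat R$ on the orthogonal complement of $\widehat\psi$ lies at distance at least $\eta$ from $\omega$.

Write $\psi=c\widehat\psi+v$ with $v\perp\widehat\psi$ and $0\le c\le1$. Then
$$
\Delta\psi=(\widehat R-\omega)\psi=c(\widehat\omega-\omega)\widehat\psi+(\widehat R-\omega)v, \tag{4.9}
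$$
and the last two terms are orthogonal. Hence $\eta\|v\|\le\|\Delta\psi\|=O(r_n)$. Since
$$
\|\widehat\psi-\psi\|^2=2(1-c)\le2(1-c^2)=2\|v\|^2,
$$
we obtain (b), and also $c\to1$.

Taking the inner product of (4.9) with $\widehat\psi$ yields
$$
c(\widehat\omega-\omega)=\langle\Delta\psi,\widehat\psi\rangle=\langle\Delta\psi,\psi\rangle+O(r_n^2).
$$
As $\delta_{n1}(h_R)\le\delta_{n2}(h_R)\to0$, the term $r_n^2$ is absorbed by the bound in (4.8). This proves (a). The first equality also shows that $\widehat\omega-\omega=O(r_n)$.

Finally, the two eigenequations give, at every point of $I$,
$$
\widehat\omega(\widehat\psi-\psi)=\widehat R(\widehat\psi-\psi)+\Delta\psi-(\widehat\omega-\omega)\psi.
$$
The first term on the right is at most $(b-a)^{1/2}\|\widehat R\|_\infty\|\widehat\psi-\psi\|=O(r_n)$ in absolute value. The other two are uniformly $O(r_n)$ by (4.7) and the preceding paragraph. Since $\widehat\omega\to\omega>0$, (c) follows. $\square$
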